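\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{\bf Charmed meson loops in charmonium transitions:\\ all-order bounds and the leading recoil term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contribution of intermediate charmed mesons to charmonium transitions with a $\pi^0$ or $\eta$ in the final state has so far been estimated loop by loop, in terms of unknown couplings. We bound it to all orders in the non-relativistic two-meson theory, for arbitrary form factors and arbitrary rescattering that respect the symmetries. The unknown couplings drop out, leaving meson mass splittings and energy gaps. Between two $P$-wave charmonia the loops can grow at most as $1/v^2$ with the meson velocity $v$, and not as $1/v^3$. The constant in this bound is the best possible. Between an $S$-wave and a $P$-wave charmonium, the leading triangle loop comes from a recoil term in the pion vertex that the established power counting omits. It exceeds the term kept previously by a factor of about 40 in $\psi'\to h_c\pi^0$ and 15 in $\eta_c'\to\chi_{c0}\pi^0$. For point-like vertices we also obtain absolute limits on loop widths, such as 1.3~keV for $\chi_{c2}'\to\chi_{c2}\pi^0$.
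\end{abstract}

\section{Introduction}

A charmonium can emit a single $\pi^0$ or $\eta$ and remain a charmonium only by breaking isospin or SU(3) symmetry. These transitions have therefore long been used to probe the light quark masses~\cite{IS,Vol08}. They are also sensitive to the charmed meson pairs which every charmonium contains~\cite{Cornell}. Experiment has begun to reach the corresponding decays near 3.9~GeV, most recently with evidence for $X(3872)\to\chi_{c0}\pi^0$~\cite{Belle}.

The standard tool for estimating the meson contribution is the non-relativistic effective field theory (NREFT) of Refs.~\cite{GHM,Ghc,G}. Guo, Hanhart, Li, Mei{\ss}ner and Zhao~\cite{G} sorted the transitions by the orbital angular momenta of the two charmonia. For the ratio of the one-loop to the tree-level amplitude they found
\begin{equation}\label{old}
SS:\ \frac1v\,,\qquad SP:\ \frac{q^2}{M^2v^3}\,,\qquad PP:\ \frac1{v^3}\,,
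\end{equation}
where $M$ and $v$ are the mass and velocity of the charmed mesons and $q$ is the pion momentum. They concluded that loops dominate the $PP$ transitions and are negligible in $\psi'\to h_c\pi^0$.

Mehen and Yang~\cite{MY} added the charge-conjugate diagrams, which double all amplitudes, and fitted loops and tree terms together. Selected two-loop diagrams were estimated in Refs.~\cite{Cleven,GM}. This velocity counting remains the one presented in reviews~\cite{RMP,Bai}. It leaves two questions open. First, the loops are proportional to unmeasured couplings, so their absolute size is unknown. Second, the loop expansion need not converge: each additional pion exchange costs only a factor $Mv/(320~{\rm MeV})$, which exceeds one~\cite{MY}.

In this paper we treat the charmonia as exact eigenstates of the coupled system of $c\bar c$ states and meson pairs. We obtain three results which, to our knowledge, are new.
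\begin{enumerate}
\item The loop amplitudes obey the bounds (\ref{b1}), (\ref{bsharp}) and (\ref{b2}). They hold to all orders in self-energies and potential exchanges, given an energy gap, and contain no charmonium--meson coupling. They limit the $PP$ enhancement to $1/v^2$.
\item The $SP$ entry of Eq.~(\ref{old}) misses the leading term, which in the same conventions is $\omega/(Mv)$, with $\omega$ the pion energy. The corresponding triangle amplitude is Eq.~(\ref{SP}).
\item For the point-like vertices of Ref.~\cite{G}, the orthogonality of the $1P$ and $2P$ states gives the sharp limit (\ref{orth}), and with it absolute maxima for the $PP$ loop widths.
\end{enumerate}

The tools are known from other settings. Normalization of a bound state limits its coupling~\cite{RG,Wein}. Mehen~\cite{Mehen} used this for the $X(3872)$ in $X(3872)\to\chi_{cJ}\pi^0$ and wrote the triangle as a wave function integral, but took the $\chi_{cJ}$ coupling from a model. Estimating an admixture by a perturbation divided by a gap is the idea behind the Davis--Kahan theorems~\cite{DK} and the classic estimates of nuclear isospin impurities~\cite{MacD}. Cancellations among loops in the spin symmetry limit were proved in Ref.~\cite{BS}, and the enhanced breaking of that symmetry near thresholds was stressed in Ref.~\cite{Vol12}. The recoil vertex is familiar from pion production in nucleon collisions~\cite{KR} and from the Galilean-invariant theory of the $X(3872)$~\cite{Braaten}.

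Section~\ref{sec:H} sets up the Hamiltonian. The bounds and the resulting power counting are derived in Section~\ref{sec:bounds}. Section~\ref{sec:res} contains the decay widths, which are compared with earlier calculations in Section~\ref{sec:comp}. The Appendices give the loop functions, the spin algebra and the Hamiltonians used to show that the bounds are reached.

\section{Effective Hamiltonian}\label{sec:H}

\subsection{Charmonia and meson pairs}

We write a state in its rest frame as $\Psi=(u,\psi)$. The vector $u$ belongs to the space of compact $c\bar c$ states, of which there may be any number. The component $\psi_a(\vec l\,)$ describes a pair $D_a^{(*)}\bar D_a^{(*)}$ with light flavor $a=u,d,s$ and relative momentum $\vec l$. The Hamiltonian is
\begin{equation}\label{H}
H=H_0+W,\qquad
H_0=\begin{pmatrix}H_c&V^\dagger\\ V& l^2/M+U\end{pmatrix},\qquad
W=\begin{pmatrix}0&0\\0&w_a(n)\end{pmatrix}.
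\end{equation}
Here $n=0,1,2$ counts the vector mesons, and the thresholds are
\begin{equation}
w_a(n)=2M_{D_a}+n\,\delta_a,\qquad \delta_a=M_{D_a^*}-M_{D_a}.
\end{equation}
The use of one mass $M$ in the kinetic energy neglects relative corrections of order $v^2$.

Let $\vec S$ be the total heavy quark spin, $\vec s$ the total light quark spin, and $\vec j=\vec J-\vec S$. We attach to $j$ the parity of the state with the intrinsic $c\bar c$ parity removed. A $c\bar c$ state then always has a natural value $j^P=0^+,1^-,2^+,\dots$, while a meson pair can have any value.

We assume that $H_0$ is Hermitian and conserves $J^{PC}$, $S^2$, $j^2$ and isospin. The bounds for $\eta$ emission also assume that it conserves SU(3). Otherwise $H_c$, the vertex $V$ and the meson--meson potential $U$ are arbitrary. An eigenstate of $H$ thus sums all self-energy insertions, all mixings and all potential exchanges, including ladders of static pions.

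A charmonium of mass $E$ is a normalized eigenstate. Its meson pair probability is
\begin{equation}
X=\|\psi\|^2\le1 .
\end{equation}
For $U=0$ the second row of the eigenvalue equation gives, exactly,
\begin{equation}\label{wf}
\psi_a=-\frac{1}{l^2/M+w_a(n)-E}\,\Phi_a,\qquad \Phi=Vu .
\end{equation}
Let $\ket{\chi;m}$ denote heavy spin state $\chi$ combined with the Cartesian component $m$ of the light spin triplet. The vertices of Ref.~\cite{G} are $\Phi_a=\gamma\varphi$ for all three flavors, with
\begin{equation}\label{vert}
\begin{array}{lll}
P\text{-wave charmonium:}&\varphi=\ket{\chi;m},&\gamma=g_1/\sqrt2,\\[2pt]
S\text{-wave charmonium:}&\varphi=l^m\ket{\chi;m},&\gamma=\sqrt2\,g_2 .
\end{array}
\end{equation}
In the first line $\chi$ and $m$ are coupled to the total spin $J$. The values of $\gamma$ include a factor $1/\sqrt2$ for each of the three fields, which brings them to canonical normalization. Primes will denote the couplings of the radial excitations.

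\subsection{Emission of a pion or eta}

A Goldstone boson couples to the light quark Pauli matrix $\vec\sigma$ of a charmed meson at rest through $(g/2F)\lambda_a\,\vec\sigma\cdot\vec q$. Here $g$ is the axial coupling and $F$ the pion decay constant. The flavor factors are $\lambda^{(3)}=(1,-1,0)$ and $\lambda^{(8)}=(1,1,-2)/\sqrt3$. The physical pion has $\lambda=\lambda^{(3)}+\epsilon\lambda^{(8)}$, with $\epsilon$ the $\pi^0$--$\eta$ mixing angle.

For a meson with momentum $\vec p$, the axial current acquires the time component $\vec\sigma\cdot\vec p/M$. The vertex then contains $\vec\sigma\cdot(\vec q-\omega\vec p/M)$. Boost invariance fixes the second term, so it brings no new parameter~\cite{LM}. We take for $\vec p$ the mean of the momenta before and after emission, which is plus or minus the final relative momentum. Adding both mesons gives
\begin{equation}\label{O}
O=\frac12\,\vec\sigma_1\cdot\Big(\vec q-\frac{\omega\vec l}{M}\Big)e^{-i\vec q\cdot\vec r/2}
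+\frac12\,\vec\sigma_2\cdot\Big(\vec q+\frac{\omega\vec l}{M}\Big)e^{i\vec q\cdot\vec r/2},
\end{equation}
where $\vec r$ is conjugate to $\vec l$. Dropping the $\omega$ terms gives the static vertex of Ref.~\cite{G}, whose norm is at most $q$. The loop amplitude and width are
\begin{equation}\label{A}
\A=\frac gF\,\bra{\psi_f}\lambda\,O\ket{\psi_i},\qquad
\Gamma_{\rm loop}=\frac{q\,E_f}{2\pi E_i}\,\overline{|\A|^2},
\end{equation}
with an average over initial and a sum over final polarizations.

Equation~(\ref{A}) contains every diagram of the theory (\ref{H}) in which the Goldstone boson leaves a charmed meson line. It does not contain emission from the $c\bar c$ component, which is the tree-level term, or from a contact vertex or an exchanged pion.

\section{Bounds on the decay amplitudes from charmed meson loops}\label{sec:bounds}

\subsection{Symmetry-breaking admixtures}

Let $R$ be a projector commuting with $H_0$, and suppose that its range lies above the charmonium by a gap $d>0$:
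\begin{equation}\label{gap}
R(H-E)R\ge d\,R .
\end{equation}
This condition, and the operator norms below, are needed only on a subspace that contains $\Psi$ and is invariant under $H_0$, $W$ and the projectors used. The states of given $J^{PC}$ form such a subspace. If the range of $R$ contains only meson pairs, $d$ may be taken as the distance from $E$ to their lowest threshold. If $U$ binds a molecule in that range, $d$ is reduced by its binding energy.

Projecting $(H-E)\Psi=0$ with $R$ gives
\begin{equation}\label{proj}
R(H-E)R\Psi=-RW(1-R)\Psi .
\end{equation}
The scalar product with $R\Psi$ and the Schwarz inequality then yield
\begin{equation}\label{lemma}
d\,\|R\Psi\|\le\|RW(1-R)\Psi\| .
\end{equation}
No expansion in $V$, $U$ or $W$ has been made.

\subsection{Flavor breaking}\label{sec:fl}

For $\lambda^{(3)}$, let $T$ project on the isovector meson pair. For $\lambda^{(8)}$, let it project on the pairs orthogonal to the SU(3) singlet. In both cases $(1-T)\lambda(1-T)=0$, so that
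\begin{equation}\label{lam}
\lambda=T\lambda+(1-T)\lambda T .
\end{equation}
Define $\Delta=\|TW(1-T)\|$. For the pion this is the largest value of $(w_d-w_u)/2$, at most 4.8~MeV. For the $\eta$ it is the largest standard deviation of $w_u,w_d,w_s$, at most 98~MeV. Since $W$ acts only on $\psi$, Eq.~(\ref{lemma}) gives
\begin{equation}\label{T}
\|T\Psi\|\le\frac\Delta d\,\sqrt X .
\end{equation}
We insert Eq.~(\ref{lam}) into Eq.~(\ref{A}) and apply Eq.~(\ref{T}) to each of the two terms. The result is
\begin{equation}\label{b1}
|\A|\le\frac gF\,K\,\|\lambda\|\sqrt{X_iX_f}\,\Big(\frac\Delta{d_i}+\frac\Delta{d_f}\Big),
\end{equation}
with $K=q$ for the static vertex. The value of $K$ for the full vertex is derived in Section~\ref{sec:rec}.

For $\lambda^{(3)}$ and the static vertex the bound can be sharpened. Let $\psi_+$ be the non-strange isoscalar part of $\psi$ and $\psi_-=T\psi$. Only $\psi_+$ enters the right-hand side of Eq.~(\ref{lemma}), so $\|\psi_-\|\le(\Delta/d)\|\psi_+\|$. Because $\lambda^{(3)}$ interchanges the two components,
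\[
|\A|\le\frac{gq}F\big(\|\psi_{f+}\|\,\|\psi_{i-}\|+\|\psi_{f-}\|\,\|\psi_{i+}\|\big).
\]
Together with $\|\psi_+\|^2+\|\psi_-\|^2\le X$ this gives, for $\theta_i+\theta_f\le\pi/2$,
\begin{equation}\label{bsharp}
|\A|\le\frac{gq}F\sqrt{X_iX_f}\,\sin(\theta_i+\theta_f),\qquad
\tan\theta_{i,f}=\frac{\Delta_{i,f}}{d_{i,f}} .
\end{equation}
Here $\Delta_{i,f}$ is the value of $\Delta$ on the subspace of the respective state. Spin symmetry has not been used so far.

\subsection{Spin symmetry breaking}\label{sec:sp}

The $SS$ and $SP$ amplitudes vanish if spin symmetry is exact. We express this through projectors $Q_i,Q_f$, commuting with $H_0$ and $T$, for which
\begin{equation}\label{sel}
(1-Q_f)\,O\,(1-Q_i)=0 .
\end{equation}
They are chosen as follows.
\begin{enumerate}
\item In an $SP$ transition, charge conjugation requires one charmonium to be a spin triplet and the other a singlet. For each state, let $Q$ project on the opposite value of $S$. Equation~(\ref{sel}) holds because $O$ does not act on the heavy spins.
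\item In an $SS$ transition, let $Q_i$ project on unnatural $j^P$ and $Q_f$ on $j^P\ne0^+$. The operator $O$ conserves $j_z$ along $\vec q$ and is odd under reflection in a plane containing $\vec q$. States with $j_z=0$ and natural $j^P$ are even under this reflection, which proves Eq.~(\ref{sel}).
\end{enumerate}
Only the range of the last projector contains $c\bar c$ states with the $J^{PC}$ in question. These are the $^3D_1$ levels, which lie far above the $J/\psi$. We now require the gap (\ref{gap}) for both $R=T$ and $R=Q$. It then also holds for $R=QT$.

Since $\|n-1\|=1$, we have
\begin{equation}
\|QW(1-Q)\|\le\delta\equiv\max_a\delta_a,\qquad
\|QTW(1-Q)(1-T)\|\le\xi\equiv\|T\,{\rm diag}(\delta_a)(1-T)\| .
\end{equation}
Numerically $\delta=144$~MeV, while $\xi=0.74$~MeV for the pion and 1.3~MeV for the $\eta$. Equation~(\ref{lemma}) with $R=Q$ gives $\|Q\Psi\|\le(\delta/d)\sqrt X$. For $R=QT$ we write
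\[
1-QT=(1-Q)T+Q(1-T)+(1-Q)(1-T)
\]
and obtain
\begin{equation}\label{QT}
\|QT\Psi\|\le\frac1d\Big(\delta\|T\Psi\|+\Delta\|Q\Psi\|+\xi\sqrt X\Big)
\le\Big(\frac{2\Delta\delta}{d^2}+\frac\xi d\Big)\sqrt X .
\end{equation}

By Eq.~(\ref{sel}), $O=Q_fO+(1-Q_f)OQ_i$. Multiplying this by Eq.~(\ref{lam}) splits $\A$ into four terms. Up to the factor $gK\|\lambda\|/F$, they are bounded by
\[
\|Q_fT\Psi_f\|\sqrt{X_i},\qquad \|T\Psi_f\|\,\|Q_i\Psi_i\|,\qquad
\|Q_f\Psi_f\|\,\|T\Psi_i\|,\qquad \sqrt{X_f}\,\|Q_iT\Psi_i\| .
\]
Their sum gives, for all $SS$ and $SP$ transitions,
\begin{equation}\label{b2}
|\A|\le\frac gF\,K\,\|\lambda\|\sqrt{X_iX_f}
\left[2\Delta\delta\Big(\frac1{d_i^2}+\frac1{d_id_f}+\frac1{d_f^2}\Big)
+\xi\Big(\frac1{d_i}+\frac1{d_f}\Big)\right].
\end{equation}

\subsection{The recoil term}\label{sec:rec}

The recoil part of $O$ is unbounded, so the gap condition must also control the kinetic energy. Suppose that on the range of $T$
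\begin{equation}
T(H-E)T\ge d+\zeta\,l^2/M
\end{equation}
for some $\zeta>0$. Without rescattering one may take $\zeta=1$. For $R=T$ or $QT$, put $y=\|R\Psi\|$, and let $\rho$ be the upper limit on $\|RW(1-R)\Psi\|$ used above. Equation~(\ref{proj}) gives
\[
\frac\zeta M\,\big\||l|R\Psi\big\|^2\le\rho y-dy^2\le\frac{\rho^2}{4d} .
\]
A factor $|l|$ therefore multiplies the previous estimate $\rho/d$ by at most $\frac12\sqrt{Md/\zeta}$.

Every matrix element leading to Eqs.~(\ref{b1}) and (\ref{b2}) has such a vector $R\Psi$ on one side. All projectors commute with $l^2$, and $(\vec\sigma\cdot\vec l\,)^2=l^2$. We let $\vec l$ act on that side. Moving it through the exponential in Eq.~(\ref{O}) changes $\vec q$ into $\vec q\,(1+\omega/2M)$. Hence Eqs.~(\ref{b1}) and (\ref{b2}) hold for the full vertex with
\begin{equation}\label{K}
K=q\Big(1+\frac\omega{2M}\Big)+\frac{\omega v}{2\sqrt\zeta},\qquad Mv^2=\max(d_i,d_f).
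\end{equation}

\subsection{Power counting to all orders}

To turn the bounds into a power counting we must show that they can be approached. We do this for $\lambda^{(3)}$. Take $U=0$ and let $V$ couple only to non-strange pairs. Multiply the vertices (\ref{vert}) by a form factor sharply peaked at $|\vec l\,|=l_0$. By Appendix~\ref{app:C}, a Hamiltonian with these vertices and prescribed masses exists whenever $X_i+X_f<1$. We let $q\to0$ before narrowing the peak. The propagators in Eq.~(\ref{wf}) then become numbers.

For $\chi_{c2}'\to\chi_{c2}$ with $J_z=2$ along $\vec q$, both pairs have $n=2$ and $\vec s\cdot\vec q=q$. As $l_0\to0$, Eq.~(\ref{wf}) gives $\|\psi_-\|/\|\psi_+\|\to\Delta/d$, and the orbital wave functions of the two states coincide. Every step leading to Eq.~(\ref{bsharp}) becomes an equality. Its constant therefore cannot be improved.

For the other two classes we expand to first order in each symmetry breaking and put $D=d+l_0^2/M$. By Appendix~\ref{app:B}, the spin sum is $\delta_a(\alpha_i\partial_{D_i}+\alpha_f\partial_{D_f})(D_iD_f)^{-1}$. The coefficients $(\alpha_i,\alpha_f)$ are $(\frac13,\frac13)$ for $\psi'\to J/\psi$ with $S_z=1$, and $(\frac16,\frac12)$ for $\psi'\to h_c$. We take the difference of the $u$ and $d$ terms and divide by the product of the norms, $2/(D_iD_f)$. For the physical ordering $\delta_u>\delta_d$ this gives
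\begin{equation}
|\A|=\frac gFK'\sqrt{X_iX_f}\left[\Delta\delta\Big(\frac{2\alpha_i}{D_i^2}+\frac{\alpha_i+\alpha_f}{D_iD_f}+\frac{2\alpha_f}{D_f^2}\Big)+\xi\Big(\frac{\alpha_i}{D_i}+\frac{\alpha_f}{D_f}\Big)\right].
\end{equation}
For $SS$ with the static vertex, $K'=q$, and $l_0\to0$ gives exactly one third of the bound (\ref{b2}). For $SP$, $K'=\omega l_0/M$. With $l_0=Mv$ and $d_i\sim d_f$ this is a fixed fraction of the $\omega v$ term of the bound. We do not claim that the $q$ term is optimal for $SP$.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|c|c|}\hline
&One loop, Ref.~\cite{G}&One loop, Section~\ref{sec:res}&All orders, any coupling\\\hline
$SS$&$g_2g_2'\dfrac{M^2q\Delta}{v}\dfrac{\Lambda_{\rm QCD}}{m_c}$&$g_2g_2'\dfrac{Mq\Delta\delta}{v^3}$&$\dfrac{q\Delta\delta}{M^2v^4}$\\
$SP$&$g_1g_2'\dfrac{q^2\Delta}{v^3}\dfrac{\Lambda_{\rm QCD}}{m_c}$&$g_1g_2'\Big(\omega+\dfrac{q^2}{Mv^2}\Big)\dfrac{\Delta\delta}{v^3}$&$\dfrac{(q+\omega v)\Delta\delta}{M^2v^4}$\\
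$PP$&$g_1g_1'\dfrac{q\Delta}{v^3}$&$g_1g_1'\dfrac{q\Delta}{v^3}$&$\dfrac{q\Delta}{Mv^2}$\\[4pt]\hline
\end{tabular}
\caption{\label{tab:pc}Scaling of the loop amplitudes in units of $g/F$ for $d_i\sim d_f\sim Mv^2$. The last column is an upper limit. The product $\Delta\delta$ stands for $\Delta\delta+{\cal O}(\xi Mv^2)$.}
\end{table}

The outcome is shown in Table~\ref{tab:pc}. The $PP$ estimate $1/v^3$ violates the bound as $v\to0$ for any fixed non-zero couplings. The reason is that the self-energy insertions grow as $1/v$ and force the dressed product $g_1g_1'$ to fall at least as fast as $v$.

\section{Results for the decay widths}\label{sec:res}

We now specialize to $U=0$ and the point-like vertices (\ref{vert}). Self-energies and mixing among the $S$- or $P$-wave $c\bar c$ levels are still summed to all orders, since by Eq.~(\ref{wf}) they only change $\gamma$ and $E$. The two terms of $O$ are related by $\vec l\to-\vec l$, so Eq.~(\ref{A}) becomes
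\begin{equation}\label{tri}
\A=\frac gF\gamma_i\gamma_f\sum_{a,n,n'}\lambda_a\int\!\frac{d^3l}{(2\pi)^3}
\frac{\bra{\varphi_f(\vec l\,')}\Pi_{n'}\,\vec\sigma_\pm\cdot(\vec q-\omega\vec l\,'/M)\,\Pi_n\ket{\varphi_i(\vec l\,)}}
{(l^2/M+\beta_{an}^2)\,(l'^2/M+\beta_{an'}'^{\,2})} .
\end{equation}
Here $\vec l\,'=\vec l-\vec q/2$, $\Pi_n$ projects on $n$ vector mesons, and
\[
\beta_{an}=\sqrt{w_a(n)-E_i},\qquad \beta'_{an}=\sqrt{w_a(n)-E_f},\qquad
\vec\sigma_\pm=\tfrac12(\vec\sigma_1\pm\vec\sigma_2).
\]
The lower sign applies to $SP$ transitions. Two functions will appear (Appendix~\ref{app:A}):
\begin{equation}
h(\beta,\beta')=\frac{\beta^2+\beta\beta'+\beta'^2}{\beta+\beta'},\qquad
r(\beta,\beta')=\frac{2\beta+\beta'}{(\beta+\beta')^2}.
\end{equation}

For a direct comparison we adopt the inputs of Ref.~\cite{G}: $g=0.6$, $F=92.4$~MeV, $\epsilon=0.01$ and, in MeV,
\begin{align*}
M_{D_{u,d,s}}&=1864.83,\ 1869.60,\ 1968.47,& M_{D^*_{u,d,s}}&=2006.96,\ 2010.25,\ 2112.3,\\
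M_{\chi_{c0,c1,c2}}&=3414.75,\ 3510.66,\ 3556.20,& M_{h_c,\eta_c',\psi',\chi_{c2}'}&=3525.42,\ 3637,\ 3686.09,\ 3929 .
\end{align*}
The kinetic mass is the spin average $M=1973$~MeV. All numbers below come from inserting these values into closed expressions.

\subsection{Transitions between two $S$-wave charmonia}

To first order in $q$ and $\delta_a$, the static vertex gives
\begin{equation}
\A=-\frac gF\,\frac{g_2g_2'M^{5/2}}{6\pi}\,\bra f\vec S\cdot\vec q\ket i
\sum_a\lambda_a\delta_a\Big(\frac{\partial}{\partial\beta_a^2}+\frac{\partial}{\partial\beta_a'^{\,2}}\Big)h(\beta_a,\beta_a').
\end{equation}
This is the known one-loop amplitude, written so that its scaling is visible. The hyperfine splitting enters as $\delta/(Mv^2)$, as noted for radiative decays in Ref.~\cite{MY}. The $\psi'$ lies less than 50~MeV below the $D\bar D$ threshold, so its gap is smaller than $\delta$. The bound (\ref{b2}) is therefore too weak to decide whether loops dominate $\psi'\to J/\psi\pi^0(\eta)$.

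\subsection{Transitions between an $S$-wave and a $P$-wave charmonium}

The integrand of Eq.~(\ref{tri}) now contains $l^m(q-\omega l'/M)^k$. With the static vertex the factor $l^m$ must turn into $q^m$, which is the origin of the $q^2$ in Eq.~(\ref{old}). With the recoil vertex it can contract with $l'^k$ instead. The results of Appendices~\ref{app:A} and~\ref{app:B} give the amplitude for $S$-wave emission,
\begin{equation}\label{SP}
\A=-\frac gF\,\frac{g_1g_2'M^{3/2}}{4\pi}\,C\sum_a\lambda_a\Big(\omega\,[h]_a+\frac{q^2}6\,[r]_a\Big),
\end{equation}
where each term has relative corrections of order $q^2/(Mv)^2$. With $x_{nn'}=x(\beta_{an},\beta'_{an'})$, the spin sums are
\begin{equation}\label{br}
\begin{array}{lll}
\psi'\to h_c:&C=\vec\varepsilon_{\psi'}\cdot\vec\varepsilon_{h_c}^{\;*}/12,&[x]_a=x_{01}+2x_{11}-2x_{12}+3x_{21}-4x_{22},\\[3pt]
\eta_c'\to\chi_{c0}:&C=1/(4\sqrt3),&[x]_a=3x_{10}-x_{12}-2x_{22}.
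\end{array}
\end{equation}
The recoil integral has a divergence that is the same in all channels. It cancels because the coefficients in Eq.~(\ref{br}) add up to zero.

Since $q<\omega\lesssim Mv^2$, the recoil term is never of higher order than the static one. It is the only term that survives as $q\to0$. Table~\ref{tab:SP} shows that it is larger by a factor of about 40 in $\psi'\to h_c\pi^0$ and 15 in $\eta_c'\to\chi_{c0}\pi^0$.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
&$\psi'\to h_c\pi^0$&$\eta_c'\to\chi_{c0}\pi^0$\\\hline
$\omega,\ q$&$159.6,\ \ 85.2$&$218.0,\ \ 171.1$\\
$[h]_{u,d,s}$&$-23.920,\ -23.357,\ -18.61$&$-21.970,\ -21.510,\ -17.77$\\
$10^3\,[r]_{u,d,s}$&$38.70,\ \ 36.92,\ \ 18.7$&$32.24,\ \ 30.89,\ \ 16.9$\\\hline
recoil: $\omega\sum_a\lambda_a[h]_a$&$-99$&$-110$\\
static: $\frac16q^2\sum_a\lambda_a[r]_a$&$2.4$&$7.4$\\\hline
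\end{tabular}
\caption{\label{tab:SP}The two terms of Eq.~(\ref{SP}), including $\pi^0$--$\eta$ mixing. All entries are in the appropriate powers of MeV.}
\end{table}

The $D$-wave amplitude of $\psi'\to h_c\pi^0$ is of order $q^2$ and does not interfere with Eq.~(\ref{SP}) in the total rate, so we neglect it. With the couplings in powers of GeV, the widths are
\begin{equation}\label{GSP}
\begin{aligned}
\Gamma(\psi'\to h_c\pi^0)_{\rm loop}&=1.7\times10^{-3}\,g_1^2g_2'^2~{\rm keV},\\
\Gamma(\eta_c'\to\chi_{c0}\pi^0)_{\rm loop}&=1.2\times10^{-2}\,g_1^2g_2'^2~{\rm keV}.
\end{aligned}
\end{equation}
These are leading-order results for the triangle diagrams. The symmetries also allow a contact vertex at which the $S$-wave charmonium produces the pion and an $S$-wave meson pair. For a coefficient of natural size, its two-point loop has the same scaling as the recoil term. That coefficient is unknown, and the loop is not included in Eq.~(\ref{GSP}). It depends only on the $\beta'$, so it cannot cancel the recoil term identically.

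\subsection{Transitions between two $P$-wave charmonia}

Here the recoil term is a relative correction of order $\omega/M$, which we drop. Let $p_n$ be the probability of $n$ vector mesons in the spin state $\varphi$. By Appendix~\ref{app:B}, $(p_0,p_1,p_2)$ equals $(\frac34,0,\frac14)$, $(0,1,0)$, $(0,0,1)$ and $(0,\frac12,\frac12)$ for $\chi_{c0}$, $\chi_{c1}$, $\chi_{c2}$ and $h_c$. The norm of the wave function (\ref{wf}) is
\begin{equation}\label{X}
X=\frac{g_1^2M^{3/2}}{8\pi}N,\qquad N=\sum_{a,n}\frac{p_n}{2\beta_{an}} .
\end{equation}
We use this to eliminate the couplings from Eq.~(\ref{tri}). With $k=q/(2\sqrt M)$,
\begin{equation}\label{PP}
\A=\frac gF\,\bra f\vec s\cdot\vec q\ket i\sqrt{X_iX_f}\;Y,\qquad
Y=\frac1{\sqrt{N_iN_f}}\sum_{a,n,n'}\frac{\lambda_ap_np'_{n'}}k\arctan\frac k{\beta_{an}+\beta'_{an'}} .
\end{equation}
The function $Y$ is fixed by the masses and $\epsilon$.

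Two charmonia with the same $J^{PC}$ obey a stronger constraint than $X_{i,f}\le1$. Their pair components have the overlap
\begin{equation}
|\langle\psi_f|\psi_i\rangle|=c\sqrt{X_iX_f},\qquad
c=\frac1{\sqrt{N_iN_f}}\sum_{a,n}\frac{p_n}{\beta_{an}+\beta'_{an}} .
\end{equation}
The full states are orthogonal, so this overlap must be cancelled by $\langle u_f|u_i\rangle$. Hence
\[
c\sqrt{X_iX_f}\le\sqrt{(1-X_i)(1-X_f)}\le1-\sqrt{X_iX_f},
\]
and therefore
\begin{equation}\label{orth}
\sqrt{X_iX_f}\le\frac1{1+c} .
\end{equation}
By Appendix~\ref{app:C}, every smaller value occurs with $X_i=X_f$, so the limit is sharp.

We apply this to the $\chi_{c2}'$. As in Ref.~\cite{G}, its $D$-wave couplings are neglected, so that it is a bound state below the $D^*\bar D^*$ threshold. For $\chi_{c2}'$, $\chi_{c1}$ and $\chi_{c2}$ one finds $N=0.1356$, $0.0733$ and $0.0659$~MeV$^{-1/2}$, and for the two $\chi_{c2}$ states $c=0.931$. Then $X\le1$ for the $\chi_{c1}$ and $\chi_{c2}'$, and Eq.~(\ref{orth}) for the $\chi_{c2}$ pair, give
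\begin{equation}\label{g1}
|g_1|\le2.0~{\rm GeV}^{-1/2},\qquad |g_1'|\le1.5~{\rm GeV}^{-1/2},\qquad |g_1g_1'|\le1.6~{\rm GeV}^{-1}.
\end{equation}
For the decays into $\chi_{c1}$ and $\chi_{c2}$ we have $q=375$ and 331~MeV, and $Y=8.0\times10^{-3}$ and $6.6\times10^{-3}$. The spin averages of $|\bra f\vec s\cdot\vec q\ket i|^2$ are $q^2/6$ and $q^2/2$. It follows that
\begin{equation}\label{GPP}
\begin{aligned}
\Gamma(\chi_{c2}'\to\chi_{c1}\pi^0)_{\rm loop}&=3.4\,X_iX_f~{\rm keV}\le1.0~{\rm keV},\\
\Gamma(\chi_{c2}'\to\chi_{c2}\pi^0)_{\rm loop}&=4.8\,X_iX_f~{\rm keV}\le1.3~{\rm keV}.
\end{aligned}
\end{equation}
The first inequality assumes, as Ref.~\cite{G} does, that the $\chi_{c1}$ and $\chi_{c2}$ have the same $g_1$. Without that assumption the limit is 3.4~keV.

Equations~(\ref{g1}) and (\ref{GPP}) belong to the point-like theory. For interactions of range $r_0$, the wave function has the point-like form only outside $r_0$. Each term of $N$ in the condition $X\le1$ then acquires a factor $e^{-2\sqrt M\beta r_0}$~\cite{RG}, and this correction need not be small for charmonia.

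Equation~(\ref{bsharp}) gives limits that hold for any range and any $S$-wave rescattering which does not bind an isovector state. One has $\tan\theta=0.0373$, $0.0110$ and $0.0071$ for $\chi_{c2}'$, $\chi_{c1}$ and $\chi_{c2}$. The spin factors are unchanged, since the $S$-wave spin states with $J^{PC}=1^{++}$ and $2^{++}$ are unique. We bound the mixing term by $\epsilon\|\lambda^{(8)}\|=0.0115$. Then $|Y|\le0.060$ and $0.056$, and the two widths are at most $0.19\,X_iX_f$~MeV and $0.35\,X_iX_f$~MeV.

\section{Comparison with earlier calculations}\label{sec:comp}

The NREFT widths of Ref.~\cite{G} must be multiplied by four to include the charge-conjugate diagrams~\cite{MY,GM}. After this, the parts of our results that overlap with theirs provide a check. The spin sums (\ref{br}) agree with their amplitudes. The static term of Eq.~(\ref{SP}) alone gives the coefficients $1.1\times10^{-6}$ and $6\times10^{-5}$ in Eq.~(\ref{GSP}), against their $0.8\times10^{-6}$ and $4\times10^{-5}$. In units of $g_1^2g_1'^2$~keV, the widths (\ref{GPP}) are $0.41$ and $0.52$, against their $0.32\pm0.12$ and $0.40\pm0.16$. The amplitudes thus differ by 10--25\%, the size expected from our common kinetic mass.

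The recoil term changes the conclusion about $\psi'\to h_c\pi^0$. With the couplings $|g_1|=4$ and $g_2'=2$ used in Ref.~\cite{G}, Eq.~(\ref{GSP}) gives 0.11~keV. The estimate there was of order $10^{-5}$~keV, and the measured width quoted there is $0.26\pm0.05$~keV. With $|g_1|=2$ from Eq.~(\ref{g1}) and the two solutions $g_2'=1.26$ and $0.55$ of Ref.~\cite{MY}, the triangle amounts to about 20\% and 9\% of the measured amplitude. Without recoil it would be below 1\%.

The ratio $\Gamma(\eta_c'\to\chi_{c0}\pi^0)/\Gamma(\psi'\to h_c\pi^0)$ was proposed in Ref.~\cite{Ghc} as a test of loop suppression, since it was found to be 5.9 at tree level and 48 for the loops. With the recoil term the loop value is 6.7. A measurement near 6 would therefore not show that the loops are small. By the same token, the tree-level prediction of the ratio is little affected by a sizable triangle contribution.

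The covariant vertices of the effective Lagrangian approach contain the recoil term automatically. Ref.~\cite{G} found that approach to differ quantitatively from the NREFT for five of six $SP$ transitions, and attributed this to its form factors. The recoil term is another source of such differences, although we have not recomputed the covariant loops.

Finally, the vector meson dominance value $|g_1|\approx4$~GeV$^{-1/2}$~\cite{Col,G} gives $X\approx4$ in Eq.~(\ref{X}). It cannot be combined with point-like vertices in a theory with positive probabilities. This also affects the prediction $\Gamma(\chi_{c2}'\to h_c\gamma)=(10.7\pm4.3)\,g_1^2g_1'^2$~keV of Ref.~\cite{GM}, evaluated there as about 170~keV. With a common $g_1$ for the $1P$ multiplet, Eq.~(\ref{g1}) keeps the central value below 30~keV.

\section{Summary}

We have bounded the charmed meson loops in single $\pi^0$ and $\eta$ transitions between charmonia without expanding in the number of loops and without knowing the charmonium--meson couplings. Each broken symmetry costs a factor of the corresponding mass splitting divided by the gap. For $PP$ transitions this limits the enhancement to $1/v^2$, with a sharp constant. For $SP$ transitions the leading triangle is proportional to the pion energy and survives at zero pion momentum. It raises the loop width of $\psi'\to h_c\pi^0$ by three orders of magnitude.

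The bounds apply to bound states of the non-relativistic two-meson theory that satisfy the gap condition. They do not cover resonances above a threshold to which they couple, or the tree-level and contact emission terms. The point-like widths in addition neglect rescattering, range corrections and photon exchange between the mesons. A complete leading-order treatment of the $SP$ transitions will require the coefficient of the contact vertex.

\appendix
\section{Loop functions}\label{app:A}

Put $\kappa=\sqrt M\beta$, $\kappa'=\sqrt M\beta'$, $\vec l\,'=\vec l-\vec q/2$ and
\[
\langle x\rangle=\int\!\frac{d^3l}{(2\pi)^3}\frac{x}{(l^2+\kappa^2)(l'^2+\kappa'^2)} .
\]
In position space the scalar integral is the Fourier transform of a product of two Yukawa functions:
\begin{equation}
\langle1\rangle=\int d^3x\,\frac{e^{-(\kappa+\kappa')x+i\vec q\cdot\vec x/2}}{16\pi^2x^2}
=\frac1{2\pi q}\arctan\frac q{2(\kappa+\kappa')} .
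\end{equation}
This gives Eqs.~(\ref{X}) and (\ref{PP}). A single propagator integrates to $-\kappa/4\pi$, up to a constant independent of the channel. We drop such constants and use $\vec l\cdot\vec q=l^2-l'^2+q^2/4$ and $2\vec l\cdot\vec l\,'=l^2+l'^2-q^2/4$. Then
\begin{align}
\langle\vec l\cdot\vec q\,\rangle&=\frac{\kappa-\kappa'}{4\pi}+\Big(\kappa'^2-\kappa^2+\frac{q^2}4\Big)\langle1\rangle
=\frac{q^2}{24\pi}\,r(\kappa,\kappa')+{\cal O}(q^4),\\
\langle\vec l\cdot\vec l\,'\rangle&=-\frac{\kappa+\kappa'}{8\pi}-\frac12\Big(\kappa^2+\kappa'^2+\frac{q^2}4\Big)\langle1\rangle
=-\frac{h(\kappa,\kappa')}{4\pi}+{\cal O}(q^2).
\end{align}
The combination needed in Eq.~(\ref{SP}) is
\begin{equation}\label{trL}
M^2\big\langle\vec l\cdot(\vec q-\omega\vec l\,'/M)\big\rangle\simeq
\frac{M^{3/2}}{4\pi}\Big[\omega\,h(\beta,\beta')+\frac{q^2}6\,r(\beta,\beta')\Big].
\end{equation}
The $S$-wave part of the tensor integral in Eq.~(\ref{tri}) is $\delta^{mk}/3$ times this expression.

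\section{Spin algebra}\label{app:B}

In $\ket{A;B}$ the first label refers to the heavy spins and the second to the light spins. The label $0$ is the singlet, and $k,m,p$ are Cartesian triplet components. Repeated indices are summed. On the light spins, $\sigma_-^k\ket0=\ket k$ and $\sigma_-^k\ket m=\delta^{km}\ket0$, while $\vec\sigma_+=\vec s$. Let $\vec\Sigma_-$ be the analogue of $\vec\sigma_-$ for the heavy spins. Adding the triplet projectors of the two mesons gives
\begin{equation}\label{n}
n=\tfrac32+\tfrac12\big(\vec S\cdot\vec s+\vec\Sigma_-\cdot\vec\sigma_-\big).
\end{equation}
Its eigenprojectors satisfy $\Pi_0+\Pi_1+\Pi_2=1$ and act as
\begin{equation}\label{Pi}
\begin{gathered}
\Pi_{1,2}\ket{0;m}=\tfrac12\big(\ket{0;m}\mp\ket{m;0}\big),\\
\Pi_0\ket{p;m}=\tfrac14\delta^{pm}\big(\ket{k;k}-\ket{0;0}\big),\qquad
\Pi_1\ket{p;m}=\tfrac12\big(\ket{p;m}-\ket{m;p}\big).
\end{gathered}
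\end{equation}

\subsection*{$SS$ transitions}

At lowest order in $q$, the angular average is one third of the trace over the light triplet. The trace of $\vec s$ vanishes, so the amplitude starts at first order in $\delta_a$. Equation~(\ref{n}) and $\bra ms^ks^p\ket m=2\delta^{kp}$ give
\[
\tfrac13\bra ms^kn\ket m=\tfrac13\bra mns^k\ket m=\tfrac13S^k,
\]
so that $\alpha_i=\alpha_f=\frac13$.

\subsection*{$SP$ transitions}

For a $\psi'$ of polarization $p$, the vectors $\sigma_-^m\Pi_n\ket{p;m}$ for $n=0,1,2$ are
\[
\tfrac14\big(\ket{p;0}-\ket{0;p}\big),\qquad\ket{p;0},\qquad\tfrac74\ket{p;0}+\tfrac14\ket{0;p}.
\]
We project them on $\Pi_{n'}\ket{0;p}$, the components of the $h_c$. For $(n,n')=(0,1)$, $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$ the result is $-\frac14(1,2,-2,3,-4)$, and all other entries vanish.

For the $\eta_c'$ one has $\sigma_-^m\Pi_{1,2}\ket{0;m}=\frac12(3\ket{0;0}\mp\ket{m;m})$. The $\chi_{c0}$ is $\ket{k;k}/\sqrt3$. Projecting on its components gives $-\frac{\sqrt3}4(3,-1,-2)$ for $(n,n')=(1,0)$, $(1,2)$, $(2,2)$.

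Multiplication by the angular factor $\frac13$ yields Eq.~(\ref{br}). Weighting the $\psi'$ coefficients with $n$ and with $n'$ gives $\alpha_i=\frac16$ and $\alpha_f=\frac12$.

\subsection*{$PP$ transitions}

For each $P$-wave state, Eq.~(\ref{Pi}) shows that $\Pi_n\varphi$ equals $p_n\varphi$ plus a light spin singlet. The operator $\vec s$ annihilates the singlet, so
\[
\bra f\Pi_{n'}\,\vec s\,\Pi_n\ket i=p_np'_{n'}\bra f\vec s\,\ket i .
\]
Within the $\chi_{c2}$ multiplet $\vec s$ acts as $\vec J/2$, which gives the spin average $q^2/2$. The sum over all final spin states is $2q^2/3$. The $\chi_{c0}$ cannot be reached from $J=2$, so the remainder $q^2/6$ belongs to the $\chi_{c1}$.

\section{Hamiltonians with prescribed vertices}\label{app:C}

Choose energies $E_i\ne E_f$ below the coupled thresholds and normalizable vertex functions $\Phi_i,\Phi_f$ with the symmetries of Eq.~(\ref{vert}). Define $\psi_i,\psi_f$ by Eq.~(\ref{wf}), and suppose that $X_{i,f}<1$ and
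\begin{equation}\label{gram}
|\langle\psi_f|\psi_i\rangle|^2<(1-X_i)(1-X_f).
\end{equation}
This always holds if $X_i+X_f<1$. There are then linearly independent vectors $u_i,u_f\in\mathbb C^2$ with $\|u_k\|^2=1-X_k$ and $\langle u_f|u_i\rangle=-\langle\psi_f|\psi_i\rangle$. For $k=i,f$ define
\begin{equation}
Vu_k=\Phi_k,\qquad H_cu_k=E_ku_k-V^\dagger\psi_k .
\end{equation}
By construction $(u_k,\psi_k)$ is a normalized eigenstate of $H$ with $U=0$.

It remains to check that $H_c$ is Hermitian. Its diagonal elements are real. Equation~(\ref{wf}) implies $\langle\Phi_f|\psi_i\rangle-\langle\psi_f|\Phi_i\rangle=(E_f-E_i)\langle\psi_f|\psi_i\rangle$, and therefore
\[
\langle u_f|H_cu_i\rangle-\langle H_cu_f|u_i\rangle
=(E_i-E_f)\big(\langle u_f|u_i\rangle+\langle\psi_f|\psi_i\rangle\big)=0 .
\]
If the two states have different quantum numbers, all off-diagonal terms vanish. The operators $V$ and $H_c$ extend to the other members of the spin multiplets by symmetry. Point-like $P$-wave vertices are obtained with a momentum cutoff, which can be removed in $X_{i,f}$ and in the overlap because these integrals converge.

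\end{document}
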